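\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bounded perimeter and soap bubbles]{Bounded perimeter and soap bubbles with almost constant higher-order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sequences of bounded $C^2$-domains in $\R^{n+1}$ with bounded perimeters whose $k$-th mean curvatures, $2\le k\le n$, tend to a constant in $L^1$. If the sequence is asymptotically $(k-1)$-mean convex, we show that every limit is a finite union of disjoint equal balls. This proves a conjecture of Santilli, and also removes from his theorem the finite total curvature, the convergence of perimeters and the diameter bound. When $k=2$ and the constant is positive, mean convexity can be replaced by an $L^3$-bound on the second fundamental form. For the Gaussian curvature in $\R^3$ neither condition is needed.
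\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\Omega\subseteq\R^{n+1}$ be a bounded open set with $C^2$-boundary and exterior unit normal $\nu$. We write $A=D\nu$ for the shape operator, $\kappa_1,\ldots,\kappa_n$ for its eigenvalues, and $H_k=\sigma_k(\kappa_1,\ldots,\kappa_n)$ for the $k$-th mean curvature, where $\sigma_k$ is the $k$-th elementary symmetric function. By the theorems of Alexandrov and Ros \cite{Ale58,Ros87,MR91}, balls are the only connected sets of this kind with $H_k$ constant. Santilli \cite{San23} poses the corresponding problem for sequences, which he calls $(UP_k)$: if the perimeters of $\Omega_\ell$ are bounded and $H_k$ tends to a constant, must every limit of $\Omega_\ell$ be a finite union of balls?

For $k=1$ we refer to \cite{CM17,DM19,JN23,Pog24}. For $k\ge2$, the main theorem of \cite{San23} gives a positive answer when $H_k$ converges in $L^1$ and the following five conditions hold.
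\begin{enumerate}
\item[(H1)] The sequence is \emph{asymptotically $(k-1)$-mean convex}, that is, the negative parts $H_j^-$ satisfy $\int_{\partial\Omega_\ell}H_j^-\,d\Hm^n\to0$ for $1\le j\le k-1$.
\item[(H2)] It has \emph{finite total curvature}, that is, $\sup_\ell\int_{\partial\Omega_\ell}|A|^n\,d\Hm^n<\infty$.
\item[(H3)] $\Hm^n(\partial\Omega_\ell\cap\{H_1\ge M\})\to0$ for some $M$.
\item[(H4)] The perimeters converge to the perimeter of the limit.
\item[(H5)] All the sets lie in a fixed ball.
\end{enumerate}
It is conjectured there that (H3) is superfluous.

The closest later result is due to Gavitone, Masiello, Paoli and Poggesi \cite{GMPP25}, who deduce from \cite{Pog24} a quantitative estimate of the distance from a union of balls. They treat domains that are $k$-convex at every boundary point. Their constants depend on the diameter, and $H_k$ is compared with the particular constant determined by the ratio of perimeter to volume. For results under uniform touching ball conditions, which rule out bubbling, see \cite{CRV21} and the appendix of \cite{San23}.

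\subsection{The main theorem}
We prove that (H1) alone is sufficient, and that for $k=2$ it can be dropped as well in many cases. We write $|\cdot|$ for Lebesgue measure.

\begin{theorem}\label{main}
Let $2\le k\le n$ and $\lambda\in\R$. Let $\Omega_\ell\subseteq\R^{n+1}$ be bounded open sets with $C^2$-boundary that converge locally in measure to a set $\Omega$ with $|\Omega|>0$, and satisfy
\begin{equation}\label{hyp}
\sup_\ell\Hm^n(\partial\Omega_\ell)<\infty,\qquad \lim_{\ell\to\infty}\int_{\partial\Omega_\ell}|H_k-\lambda|\,d\Hm^n=0 .
\end{equation}
Assume \emph{one} of the following:
\begin{enumerate}
\item[(a)] the sequence is asymptotically $(k-1)$-mean convex;
\item[(b)] $k=2$, $\lambda>0$ and $\sup_\ell\int_{\partial\Omega_\ell}|A|^3\,d\Hm^n<\infty$;
\item[(c)] $k=n=2$.
\end{enumerate}
Then $\lambda=\binom nk\rho^{-k}$ for some $\rho>0$ and, up to a null set, $\Omega$ is a finite union of disjoint open balls of radius $\rho$.

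In case {\rm(a)}, the measures $\Hm^n\res\partial\Omega_\ell$ converge weakly to $\Hm^n\res\partial^*\Omega$. If $k=n$ and the boundaries $\partial\Omega_\ell$ are connected, then $\Omega$ is a single ball.
\end{theorem}

For uniform convergence of $H_k$, this settles $(UP_k)$ with no additional assumption.

\begin{corollary}\label{cor}
Let $2\le k\le n$. Let $\Omega_\ell\subseteq\R^{n+1}$ be bounded open sets with $C^2$-boundary and bounded perimeters, such that $\sup_{\partial\Omega_\ell}|H_k-\lambda|\to0$ for some $\lambda\in\R$. Then every local limit in measure of $\Omega_\ell$ is, up to a null set, a finite union of disjoint equal balls.
\end{corollary}

\begin{remark}
Case (a) removes (H2)--(H5) from the theorem of \cite{San23}, and in particular proves the conjecture stated there. It also shows that (H4) is a consequence of \eqref{hyp}, (H1) and (H5). By H\"older's inequality, (H2) implies the integral bound in (b) when $n\ge3$. So for $k=2$ and $\lambda>0$, in every dimension, either one of (H1) and (H2) suffices.
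\end{remark}

\begin{remark}
Condition \eqref{hyp} alone is not sufficient in general: in the appendix we check that a solid torus is a limit for $n=4$, $k=3$. We do not know whether \eqref{hyp} alone suffices when $k=2<n$, nor whether (H2) can replace (H1) when $k\ge3$.
\end{remark}

\subsection{Method of proof and organization of the paper}
As in \cite{Ros87,MR91,San23}, we compare a Minkowski identity with an inequality of Heintze--Karcher type. The limiting normal cycle and the varifold of bounded mean curvature used in \cite{San23} are not available a priori here, so the estimates are made on the approximating hypersurfaces.

Section \ref{sec:prelim} contains preliminary lemmas. In Section \ref{sec:AF} we bound the intermediate curvature integrals independently of the diameter. The estimate has the form of the inequalities that Chang and Wang \cite{CW13} proved for $(k+1)$-convex domains, with error terms in place of convexity. We obtain it by projecting the Newton tensors onto subspaces. Such projections are used for anisotropic Michael--Simon inequalities in \cite{DPP26,FT26}, and positive tensors are tested against Brenier maps in \cite{Ser18}.

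In Section \ref{sec:HK} we prove a Heintze--Karcher inequality that tolerates $L^1$-errors and small boundaries. The computation is that of Reilly and Ros \cite{Rei77,Ros87}, with the torsion problem replaced by an equation whose boundary flux is bounded.

Section \ref{sec:sign} deals with the lack of ellipticity in case (b). On a connected closed smooth hypersurface with $H_2\ge0$ the mean curvature has a sign \cite{HW13}, but under \eqref{hyp} nothing is known pointwise. Using a double obstacle problem, we cut the boundary along a small set into two parts, on each of which $H_1$ almost has a sign. The underlying comparison is related to the quasiconvexity results for Hessians in \cite{Sve92,FZ03}.

The proof is completed in Section \ref{sec:proof}. The case $k=n$ is treated separately there, by a convex hull argument in the spirit of Chern and Lashof \cite{CL57}.

\section{Preliminaries}\label{sec:prelim}

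\subsection{Notation}
Hypersurfaces are smooth, compact, embedded and oriented by a unit normal $\nu$. They may be disconnected, and are called closed if they have no boundary. Integrals over submanifolds are taken with respect to Hausdorff measure. Weak convergence of measures is tested against compactly supported continuous functions. We write $B$ for the open unit ball and $\varsigma=\Hm^n\res\Sn$. Unless stated otherwise, $c$ and $C$ are positive dimensional constants.

We set $H_0=1$ and $E_j=H_j/\binom nj$. For a real vector $\kappa$, let $w_j(\kappa)$ be the product of the $j$ largest numbers among the $|\kappa_i|$, with $w_0=1$. Let $\kappa|i$ be $\kappa$ with its $i$-th entry deleted. On a hypersurface, $w_j$ is evaluated at the principal curvatures.

The Newton tensor $T_j$ has eigenvalue $\sigma_j(\kappa|i)$ in the $i$-th principal direction, and we extend it by $T_j\nu=0$. Then $|T_j|\le Cw_j$ and $\tr T_j=(n-j)H_j$. Since $T_j$ is divergence free \cite{Rei73}, every smooth vector field $X$ on $\R^{n+1}$ satisfies, on a hypersurface $S$,
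\begin{equation}\label{newton}
\dv_S(T_jX)=T_j:DX-(j+1)H_{j+1}\,X\cdot\nu .
\end{equation}

\subsection{Symmetric functions}

\begin{lemma}\label{lem:newton}
If $\kappa\in\R^p$ and $1\le j\le p$, then $\sigma_j^2-\sigma_{j-1}\sigma_{j+1}\ge c(p)\,w_j^2$.
\end{lemma}

\begin{proof}
By Newton's inequality the left side is non-negative, and it vanishes only if $\sigma_j=\sigma_{j-1}\sigma_{j+1}=0$. We first show that it is positive if $\kappa$ has at least $j$ non-zero entries. Discard the zero entries. If the left side vanished, two consecutive coefficients of $\prod(t+\kappa_i)$ would vanish, so some derivative of this polynomial would have a multiple root at $0$. All roots being real, Rolle's theorem would make $0$ a root of the polynomial itself, which it is not.

Now suppose that the ratio of the left side to $w_j^2$ tends to $0$ along a sequence, normalized so that $|\kappa_1|\ge\dots\ge|\kappa_p|$ and $|\kappa_j|=1$. Along a subsequence the first $q$ entries diverge, where $0\le q<j$, and the others converge to a vector $\kappa'$ with at least $j-q$ non-zero entries. Then $\sigma_i(\kappa)/(\kappa_1\cdots\kappa_q)\to\sigma_{i-q}(\kappa')$ for $i\ge q$, while $w_j/|\kappa_1\cdots\kappa_q|$ stays bounded. This contradicts the first paragraph, applied to $\kappa'$ and $j-q$.
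\end{proof}

\begin{lemma}\label{lem:rank}
Put $e_0=0$ and $e_j=H_j^-+(w_{j-1}|H_{j+1}|)^{1/2}$ for $1\le j\le n-1$. There is a dimensional constant $C_0$ such that, at every point of a hypersurface,
\[
T_j+C_0e_jI\ge c\,w_j\Pi\qquad\text{on }\R^{n+1},
\]
where $\Pi$ is the orthogonal projection onto some subspace of dimension $n-j$.
\end{lemma}

\begin{proof}
Fix a large dimensional constant $K$. The claim is clear if $j=0$, and also if $w_j\le Ke_j$, because $|T_j|\le Cw_j$. Otherwise Lemma \ref{lem:newton} gives $H_j^2\ge cw_j^2-Ce_j^2$. Hence $|H_j|\ge cw_j>H_j^-$, and so $cw_j\le H_j\le Cw_j$.

Fix $i$ and put $a_h=\sigma_h(\kappa|i)$, so that $H_h=a_h+\kappa_ia_{h-1}$. By Lemma \ref{lem:newton},
\[
a_jH_j-a_{j-1}H_{j+1}=a_j^2-a_{j-1}a_{j+1}\ge c\,w_j(\kappa|i)^2 .
\]
Since $|a_{j-1}H_{j+1}|\le Ce_j^2$, we get $a_j\ge c\,w_j(\kappa|i)^2/w_j-Ce_j$. Finally, $w_j(\kappa|i)=w_j$ for the $n-j$ entries $\kappa_i$ of smallest modulus.
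\end{proof}

\begin{lemma}\label{lem:mac}
Let $\epsilon=|E_k-1|+\sum_{i=1}^{k-1}E_i^-$. Then $(1-E_j)^+\le C\epsilon$ for $1\le j\le k$. If $\epsilon\le2^{-k-1}$, then $E_1,\dots,E_k$ are positive.
\end{lemma}

\begin{proof}
If $\epsilon>2^{-k-1}$, use $(1-E_j)^+\le1+\epsilon$. Otherwise consider $p(t)=\sum_{j=0}^k\binom kjE_jt^{k-j}$. It is a multiple of a derivative of $\prod(t+\kappa_i)$, so its roots are real. For $t\ge0$ we have $p(t)>t^k+\frac12-\frac12\max\{1,t^k\}\ge0$. Thus $p(t)=\prod_{i=1}^k(t+\mu_i)$ with all $\mu_i>0$. The arithmetic-geometric mean inequality gives $E_j=\sigma_j(\mu)/\binom kj\ge E_k^{j/k}\ge1-\epsilon$.
\end{proof}

\subsection{Superpositions of balls}

\begin{lemma}\label{lem:balls}
Suppose $\one_\Omega=\beta*\one_B$ almost everywhere, where $\beta$ is a finite signed measure on $\R^{n+1}$. Then $\beta$ is a finite sum of unit Dirac masses at points of mutual distance at least $2$.
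\end{lemma}

\begin{proof}
We have $D\one_\Omega=\beta*D\one_B$, so $\Omega$ has finite perimeter. Write $\beta=\beta'+\sum b_i\delta_{y_i}$, with $\beta'$ non-atomic, $b_i\ne0$ and the $y_i$ distinct. The measure
\[
\beta'*D\one_B=D\one_\Omega-\sum b_iD\one_{y_i+B}
\]
is concentrated on a set $Z$ of $\sigma$-finite $\Hm^n$-measure. Only countably many unit spheres meet $Z$ in positive measure, so $(|\beta'|*\varsigma)(Z)=0$. Hence $\beta'*D\one_B=0$, and $\beta'=0$ by taking Fourier transforms.

Now $|D\one_\Omega|=\sum|b_i|\,\Hm^n\res(y_i+\Sn)$. Therefore $|b_i|=1$ and the sum is finite. If two of the spheres crossed, $\one_\Omega$ would take at least three values near a point of their intersection that lies on no other sphere. So the balls are disjoint, and then $b_i=1$.
\end{proof}

\section{Curvature integrals without a diameter bound}\label{sec:AF}

The Newton tensors are non-negative only up to an error controlled in $L^1$. We therefore need test fields with bounded derivative.

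\begin{lemma}\label{lem:field}
Let $Z\subseteq\R^m$ be compact and let $a>|Z|^{1/m}$. There is a smooth $X:\R^m\to\R^m$ with
\[
|X|\le Ca,\qquad |DX|\le C,\qquad DX+DX^T\ge0,\qquad \dv X\ge c\ \text{ on }Z .
\]
\end{lemma}

\begin{proof}
For small $\epsilon$ we can cover $Z$ by at most $C(a/\epsilon)^m$ balls of radius $\epsilon$. Fix such an $\epsilon$. Then, for every $1$-Lipschitz map $y:\R^m\to\R^m$, the $2\epsilon$-neighbourhood $U$ of $y(Z)$ has measure at most $Ca^m$.

By \cite{Bre91,McC97} there is a convex function on $\R^m$ whose gradient transports $U$ to the centred ball of the same volume. It can be taken $C_1a$-Lipschitz, and its pointwise Hessian has determinant $1$ almost everywhere in $U$. Its distributional Laplacian is thus at least $1$ in $U$. Mollifying, we get a smooth convex $g$ with $|\nabla g|\le C_1a$ everywhere and $\Delta g\ge1$ within distance $\epsilon$ of $y(Z)$.

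Fix an integer $q>C_1a/\epsilon$, and let $\Phi$ be the flow of $-\nabla g$ at time $1/q$. It is $1$-Lipschitz, moves points by at most $C_1a/q<\epsilon$, and has Jacobian at most $e^{-1/q}$ on $y(Z)$. Start with the identity, and replace $y$ by $\Phi\circ y$ a total of $q$ times, choosing $g$ anew at each step. The result is a smooth $1$-Lipschitz map with $|y(x)-x|\le C_1a$, and $0<\det Dy\le e^{-1}$ on $Z$. The singular values of $Dy$ are at most $1$, and on $Z$ the smallest is at most $e^{-1/m}$. So $X(x)=x-y(x)$ has the required properties, with $c=1-e^{-1/m}$.
\end{proof}

\begin{theorem}\label{AF}
Let $\Sigma\subseteq\R^{n+1}$ be a closed hypersurface and let $0\le j<k\le n-1$. Then
\[
\Big(\int_\Sigma w_j\Big)^{\frac1{n-j}}\le C\Big(\int_\Sigma|H_k|\Big)^{\frac1{n-k}}+C\sum_{i=1}^{k-1}\Big(\int_\Sigma H_i^-\Big)^{\frac1{n-i}} .
\]
\end{theorem}

\begin{proof}
Denote the left side by $r_j$ and the last sum by $d$. Put $s_j=(\int_\Sigma|H_j|)^{1/(n-j)}$, so that $s_j\le Cr_j$. Fix $j<k$ and let $m=n-j\ge2$. For an $m$-dimensional subspace $L$, let $\pi_L$ be the orthogonal projection onto $L$, and let $dL$ be the invariant probability measure on such subspaces.

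We first show that
\begin{equation}\label{shadow}
\int|\pi_L(\Sigma)|\,dL\le Cr_j^m .
\end{equation}
The Jacobian of $\pi_L|_\Sigma$ is $b=|\pi_{L^\perp}\nu|$. By Sard's theorem, almost every non-empty fibre is a closed hypersurface in a $(j+1)$-plane, so its total absolute Gauss--Kronecker curvature is at least $c$. (For $j=0$ this is the number of its points.) Its second fundamental form is a restriction of $A/b$, so that curvature is at most $w_jb^{-j}$ in modulus. The coarea formula gives $|\pi_L(\Sigma)|\le C\int_{\{b>0\}}w_jb^{1-j}$. Since $\dim L^\perp=j+1$, the integral $\int b^{1-j}dL$ is a finite constant, and \eqref{shadow} follows.

Let $\theta_L\ge0$ be the least eigenvalue of the quadratic form $T_j+C_0e_jI$ restricted to $L$. Almost every $L$ is transversal to a given $(j+1)$-plane, so Lemma \ref{lem:rank} yields $\int\theta_L\,dL\ge cw_j$. Apply Lemma \ref{lem:field} in $L$ to $Z=\pi_L(\Sigma)$. On $\Sigma$ we then have
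\[
T_j:D(X\circ\pi_L)\ge c\,\theta_L-Ce_j .
\]
Integrating \eqref{newton} and letting $a\downarrow|Z|^{1/m}$, we find
\[
\int_\Sigma\theta_L\le C|\pi_L(\Sigma)|^{1/m}\int_\Sigma|H_{j+1}|+C\int_\Sigma e_j .
\]
We average over $L$ and use \eqref{shadow} and H\"older's inequality to obtain
\[
r_j^m\le C\Big(r_js_{j+1}^{m-1}+d^m+r_{j-1}^{\frac{m+1}2}s_{j+1}^{\frac{m-1}2}\Big),
\]
where the last two terms are absent if $j=0$.

We deduce by induction on $j$ that $r_j\le C(s_{j+1}+d)$. Indeed, the previous step gives $r_{j-1}\le C(r_j+d)$, and then every power of $r_j$ on the right is less than $m$ and can be absorbed. Combining these inequalities with $s_{j+1}\le Cr_{j+1}$ gives $r_j\le C(s_k+d)$.
\end{proof}

\section{Heintze--Karcher inequality for hypersurfaces with small boundary}\label{sec:HK}

\begin{lemma}\label{lem:HK}
Let $G\subseteq\R^{n+1}$ be a non-empty bounded open set with smooth boundary. Then
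\[
(n+1)|G|\le\Hm^n(\partial G)\Big(1+C|G|^{-\frac{n-1}{n+1}}\int_{\partial G}(1-E_1)^+\Big).
\]
\end{lemma}

\begin{proof}
Let $C_2$ be a constant in the Sobolev inequality $\int|g|\le C_2|\{g\ne0\}|^{1/(n+1)}\int|\nabla g|$, and put $h=(2C_2)^{-1}|G|^{-1/(n+1)}$. For $\epsilon>0$ let $F(p)=\sqrt{1+|p|^2}+\epsilon|p|^2/2$. The uniformly elliptic problem
\[
\dv X=h\ \text{ in }G,\qquad X=-\nabla F(\nabla v),\qquad v=0\ \text{ on }\partial G,
\]
has a solution $v\in C^\infty(\overline G)$, and $v\ge0$; see \cite{GT01}. On $\partial G$ we have $X=\gamma\nu$, where $\gamma=\phi(|\nabla v|)$ and $\phi(t)=t/\sqrt{1+t^2}+\epsilon t$. We claim that $\gamma\le2$ when $\epsilon$ is small.

Let $V(t)=|\{v>t\}|$. Testing the equation with $(v-t)^+$ for $t\ge0$ gives
\[
\int_{\{v>t\}}(|\nabla v|-1)\le h\int_G(v-t)^+\le\frac12\int_{\{v>t\}}|\nabla v| .
\]
Hence $\int_t^\infty V=\int_G(v-t)^+\le2C_2V(t)^{1+1/(n+1)}$. Integrating this differential inequality, we get $v\le C|G|^{1/(n+1)}$ for every $\epsilon$.

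Let $d$ be the distance from $\partial G$. On $[0,d_0]$ define $\psi$ by $\psi(0)=0$ and $\phi(\psi'(s))=2-s/(2d_0)$. If $d_0$ is small, depending only on $G$, then on $G\cap\{d<d_0\}$
\[
-\dv\nabla F\big(\nabla(\psi\circ d)\big)=\frac1{2d_0}-\Big(2-\frac d{2d_0}\Big)\Delta d\ge h .
\]
Moreover $\psi'\ge1/(2\epsilon)$, so $\psi(d_0)\ge\sup v$ for small $\epsilon$. The comparison principle gives $v\le\psi\circ d$ in this collar, and the claim follows.

The matrix $DX=-D^2F(\nabla v)D^2v$ has real eigenvalues, so $\tr((DX)^2)\ge h^2/(n+1)$. The field $X\dv X-(DX)X$ has divergence $h^2-\tr((DX)^2)$, and its normal component on $\partial G$ is $\gamma\dv_{\partial G}X=nE_1\gamma^2$. Thus $\int_{\partial G}E_1\gamma^2\le h^2|G|/(n+1)$. Since $\int_{\partial G}\gamma=h|G|$, we conclude that
\[
\frac{h^2|G|^2}{\Hm^n(\partial G)}\le\int_{\partial G}\gamma^2\le\frac{h^2|G|}{n+1}+4\int_{\partial G}(1-E_1)^+ .\qedhere
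\]
\end{proof}

\begin{theorem}\label{HK}
Let $S_\ell$ be hypersurfaces of bounded area with
\[
\Hm^{n-1}(\partial S_\ell)\to0,\qquad\int_{S_\ell}(1-E_1)^+\to0 .
\]
Then, along a subsequence, $\Hm^n\res S_\ell\to\mu$ and $\nu\,\Hm^n\res S_\ell\to-Df$ weakly, where $f\in BV(\R^{n+1})$ is integer valued and
\[
(n+1)\int f\le\mu(\R^{n+1}).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: closing the holes.} We use standard facts on integral currents from \cite{Sim83}. Let $R_\ell$ be a mass minimizing integral current with boundary $\partial S_\ell$, with $R_\ell=0$ if $S_\ell$ is closed. Its support is compact, and its mass tends to $0$ by the isoperimetric inequality. The cycle $S_\ell-R_\ell$ bounds a compactly supported integer valued function $f_\ell$. The norms $|Df_\ell|(\R^{n+1})$ are bounded, hence so are $\int|f_\ell|\le\int|f_\ell|^{(n+1)/n}$. Along a subsequence $f_\ell\to f$ in $L^1_{\rm loc}$, and both weak limits in the statement exist.

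We claim that for every $x\in\spt R_\ell$ there is $r>0$ with
\begin{equation}\label{density}
\Hm^{n-1}(\partial S_\ell\cap B_r(x))\ge cr^{n-1}.
\end{equation}
This is clear if $x\in\partial S_\ell$. Otherwise let $g(r)=\|R_\ell\|(B_r(x))$. By monotonicity, $g(r)\ge\omega_nr^n$ for small $r$, where $\omega_n$ is the volume of the unit $n$-ball. Minimality, slicing and the isoperimetric inequality give
\[
g(r)^{\frac{n-1}n}\le C_3\big(g'(r)+\Hm^{n-1}(\partial S_\ell\cap B_r(x))\big)\quad\text{for a.e. }r .
\]
Fix $b\in(0,\omega_n)$ with $b^{(n-1)/n}\ge2nbC_3$. Suppose \eqref{density}, with $c=nb$, fails for all $r$. Then $g'(r)>nbr^{n-1}$ at almost every $r$ where $g(r)\ge br^n$. As $g$ is non-decreasing, this forces $g(r)>br^n$ for all $r$, which is absurd.

By compactness and Vitali's lemma, $\spt R_\ell$ is covered by finitely many open balls $B_{r_i}(x_i)$ with $\sum r_i^{n-1}\le C\Hm^{n-1}(\partial S_\ell)\to0$. Outside these balls, $f_\ell$ is locally constant off $S_\ell$, and drops by one across $S_\ell$ in the direction $\nu$.

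\emph{Step 2: the level sets.} The volumes $|\{f_\ell\ne0\}|$ are bounded. So we can choose radii $\rho_\ell\to\infty$, diverging slowly enough, such that
\[
\Hm^n(\{f_\ell\ne0\}\cap\partial B_{\rho_\ell})\to0,\qquad\limsup_\ell\Hm^n(S_\ell\cap B_{\rho_\ell})\le\mu(\R^{n+1}).
\]
Taking $\rho_\ell$ generic and slightly increasing the $r_i$, we may assume that $S_\ell$ and all the spheres involved are in general position. For an integer $q\ge1$ put
\[
G_\ell^q=\{f_\ell\ge q\}\cap B_{\rho_\ell}\setminus\bigcup_i\overline{B_{r_i}(x_i)} .
\]
Then $\liminf_\ell|G^q_\ell|\ge|\{f\ge q\}|$. The boundary of $G_\ell^q$ consists of spherical pieces and of a subset $S^q_\ell$ of $S_\ell\cap B_{\rho_\ell}$, across which $f_\ell$ drops from $q$ to $q-1$. For fixed $\ell$ the sets $S_\ell^q$ are disjoint, and on them the exterior normal is $\nu$. The integral of $1+(1-E_1)^+$ over the spherical pieces tends to $0$.

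Near its boundary, $G_\ell^q$ has the form $\{\max_ig_i<0\}$, for smooth functions $g_i$ with transversal zero sets. We round the corners by mollifying the function $\max$ at scale $\eta$ with an even kernel. The mollified maximum is convex, and its gradient is a probability vector. So the new defining function has Hessian bounded below and, near its zero set, gradient bounded away from zero, uniformly in $\eta$. The modified part of the boundary therefore has mean curvature bounded below, and its area tends to $0$ with $\eta$. Applying Lemma \ref{lem:HK} and letting first $\eta\to0$ and then $\ell\to\infty$, we obtain
\[
(n+1)|\{f\ge q\}|\le\liminf_\ell\Hm^n(S^q_\ell).
\]
Summing over $q\ge1$ and using Fatou's lemma completes the proof.
\end{proof}

\section{The sign of the mean curvature}\label{sec:sign}

\begin{theorem}\label{sign}
Let $\lambda>0$, and let $\Sigma_\ell$ be closed hypersurfaces with
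\[
\int_{\Sigma_\ell}(1+|A|)^3\le\Lambda,\qquad\delta_\ell:=\int_{\Sigma_\ell}(\lambda-H_2)^+\to0 .
\]
Then, for large $\ell$, $\Sigma_\ell$ is the union of two possibly empty hypersurfaces $S_\ell^+$ and $S^-_\ell$, which meet exactly in their common boundary $\Gamma_\ell$ and satisfy
\[
\int_{\Gamma_\ell}(1+|A|)\,d\Hm^{n-1}+\int_{S_\ell^+}H_1^-+\int_{S_\ell^-}H_1^+\to0 .
\]
\end{theorem}

\begin{proof}
We drop the index $\ell$ and write $H=H_1$. Derivatives are intrinsic to $\Sigma$, and constants may also depend on $\lambda$ and $\Lambda$. By the Gauss equation, $|\Ric|\le C|A|^2$.

\emph{Step 1: a double obstacle problem.} Fix a smooth function $\phi$ on $[0,\infty)$ with $\phi'>0$, such that $\phi(t)=t$ for $t\le1$ and $\phi(t)=2\sqrt t$ for $t\ge2$. Let $\Phi$ be its primitive. To a function $u$ we associate the field $Y=\phi(|\nabla u|)\nabla u/|\nabla u|$.

Given $\tau\in(0,1)$ and $\epsilon>0$, minimize
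\[
\int_\Sigma\Phi(|\nabla u|)-Hu+\frac1{2\epsilon}\big((|u|-\tau)^+\big)^2
\]
in $W^{1,3/2}(\Sigma)$. By truncation, a minimizer satisfies $|u|\le\tau+\epsilon\max|H|$. The Euler--Lagrange equation then gives $|\dv Y|\le2\max|H|$. By \cite{Tol84} the minimizers are bounded in $C^{1,\alpha}$ independently of $\epsilon$. The equation is thus uniformly elliptic along them, and they are bounded in $W^{2,2}$ as well. These bounds depend on $\Sigma$, and serve only to let $\epsilon\to0$.

We obtain $u\in C^{1,\alpha}\cap W^{2,2}$ with $|u|\le\tau$, such that $\dv Y+H$ is non-negative on $\{u>-\tau\}$ and non-positive on $\{u<\tau\}$. On the open set $N=\{|u|<\tau\}$ we have $\dv Y=-H$, and $u$ is smooth there. Almost everywhere outside $N$, both $Y$ and $\nabla Y$ vanish. In particular,
\begin{equation}\label{contact}
|\dv Y|\le|H|\ \text{ a.e.},\qquad\pm H\ge0\ \text{ a.e. on }\{u=\pm\tau\}.
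\end{equation}

We have $\nabla Y=P\,\nabla^2u$, where $P$ is symmetric and positive definite with eigenvalues of bounded ratio, and $P=I$ where $|Y|\le1$. Diagonalizing $P$, and recalling the choice of $\phi$, we see that
\begin{equation}\label{structure}
\tr((\nabla Y)^2)\ge c|\nabla Y|^2,\qquad c|\nabla u|\le\max\{|Y|,|Y|^2\}\le C|\nabla u| .
\end{equation}
We shall use the Bochner identity
\begin{equation}\label{bochner}
\int_\Sigma\omega\Big(\tr((\nabla Y)^2)-(\dv Y)^2+\Ric(Y,Y)\Big)=-\int_\Sigma\nabla\omega\cdot(\nabla_YY-Y\dv Y).
\end{equation}
By approximation it holds for $Y$ and $\omega$ in $C^0\cap W^{1,2}$.

\emph{Step 2: $\|Y\|_6^2\le C\tau$.} Take $\omega=\min\{|Y|^2,1\}$. Then $\nabla\omega=2\nabla_YY$ on $\{|Y|<1\}$, and $\nabla\omega=0$ almost everywhere else. So the right side of \eqref{bochner} is at most $\frac12\int|Y|^2(\dv Y)^2$. From \eqref{contact} and \eqref{structure} we deduce that
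\[
\int_\Sigma\omega|\nabla Y|^2\le C\int_\Sigma|A|^2|Y|^2\le C\|Y\|_6^2 .
\]
Let $\psi=|Y|^3\omega^{1/2}$. By \eqref{structure} we have $|Y|^6\le C\psi\,Y\cdot\nabla u$. Moreover $|\dv(\psi Y)|\le C\psi|\nabla Y|$. Integrating by parts and using $|u|\le\tau$, we get
\[
\|Y\|_6^6\le C\tau\int_\Sigma|Y|^3\omega^{1/2}|\nabla Y|\le C\tau\|Y\|_6^4 ,
\]
which is the claim.

\emph{Step 3: $\Hm^n(N)\le C(\tau+\delta)$.} Let $W=A+\nabla Y$. Since $T_1=HI-A$ on tangent vectors,
\[
(\tr W)^2-\tr(W^2)=2H_2+2\,T_1:\nabla Y+(\dv Y)^2-\tr((\nabla Y)^2).
\]
We integrate over $N$, where $\tr W=0$. The terms containing $\nabla Y$ on the right can be integrated over all of $\Sigma$. Using $\dv T_1=0$ and \eqref{bochner} with $\omega=1$, we find
\[
2\int_NH_2=-\int_N\tr(W^2)-\int_\Sigma\Ric(Y,Y).
\]
Where $|Y|\le1$, the matrix $W$ is symmetric and $\tr(W^2)\ge0$. Elsewhere, \eqref{structure} gives $\tr(W^2)\ge-C|A|^2\ge-C|A|^2|Y|^2$. By Step 2,
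\[
\lambda\Hm^n(N)\le\delta+\int_NH_2\le\delta+C\int_\Sigma|A|^2|Y|^2\le\delta+C\tau .
\]

\emph{Step 4: the cut.} Let $Q=1+|A|$. Choose integers $K=K_\ell\to\infty$ so slowly that $\delta\le K^{-6K^3}$. Among the numbers $M=K^{2i}$ with $1\le i\le K^3$, there is one for which
\[
\int_{\{M/K<Q\le MK\}}Q^3\le\Lambda K^{-3}.
\]
Take $\tau=M^{-3}$. Then $\delta\le\tau\le K^{-6}$, and so $\Hm^n(N)\le C\tau$. Also $\Hm^n(\{Q>MK\})\le\Lambda\tau K^{-3}$. Split $N$ according to whether $Q\le M/K$, $M/K<Q\le MK$ or $Q>MK$. H\"older's inequality, with $\frac56=\frac13+\frac12$, gives
\[
\|Q\one_N\|_{6/5}\le C\big(MK^{-1}\tau^{5/6}+K^{-1}\tau^{1/2}+K^{-3/2}\tau^{1/2}\big)\le CK^{-1}\tau^{1/2}.
\]
Since $|\nabla u|\le C(|Y|+|Y|^4)$, Step 2 now yields
\[
\int_NQ|\nabla u|\le C\|Q\one_N\|_{6/5}\|Y\|_6+C\|Q\|_3\|Y\|_6^4\le C\tau/K .
\]
By the coarea formula and Sard's theorem, there is a regular value $t\in(-\tau,\tau)$ of $u$ with $\int_{\{u=t\}}Q\,d\Hm^{n-1}\le C/K$. Set $S^+=\{u\ge t\}$ and $S^-=\{u\le t\}$. By \eqref{contact},
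\[
\int_{S^+}H^-+\int_{S^-}H^+\le\int_N|H|\le C\tau^{2/3}\to0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The equality case}
We begin with a limit form of the Minkowski identities.

\begin{lemma}\label{lem:mink}
Let $1\le j\le n-1$, and let $S_\ell$ be hypersurfaces with $\sup_\ell\int_{S_\ell}(1+w_j)<\infty$ and $\int_{\partial S_\ell}w_j\to0$. Suppose that $\nu\,\Hm^n\res S_\ell\to-Df$ and $H_j\,\Hm^n\res S_\ell\to\mu_j$ weakly, with $f\in L^1(\R^{n+1})$. Suppose also that $\int_{S_\ell\cap B_R}|H_{j+1}-a|\to0$ for some $a\in\R$ and every $R$. Then
\[
(n-j)\mu_j(\R^{n+1})=(j+1)(n+1)\,a\int f .
\]
\end{lemma}

\begin{proof}
Along a subsequence, $T_j\,\Hm^n\res S_\ell$ converges to a finite matrix valued measure $\mathbf T$ of trace $(n-j)\mu_j$. By \eqref{newton}, every compactly supported $X$ satisfies $\int DX:d\mathbf T=(j+1)a\int f\dv X$. Take $X(x)=\zeta(x/R)x$, where $\zeta$ is a cut-off function equal to $1$ near the origin. As $R\to\infty$, $DX$ stays bounded and tends to $I$ pointwise, so dominated convergence applies.
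\end{proof}

\begin{lemma}\label{lem:rigid}
Let $2\le k\le n$, and let $S_\ell$ be hypersurfaces such that, for $0\le j<k$,
\[
\sup_\ell\int_{S_\ell}w_j<\infty,\qquad\int_{\partial S_\ell}w_j\to0,\qquad\int_{S_\ell}\big(|E_k-1|+E_j^-\big)\to0 .
\]
Then there is a finite measure $\beta\ge0$ such that, along a subsequence,
\[
\Hm^n\res S_\ell\to\beta*\varsigma,\qquad\nu\,\Hm^n\res S_\ell\to-D(\beta*\one_B).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mac},
\begin{equation}\label{lower}
\int_{S_\ell}(1-E_j)^+\to0\qquad\text{for }1\le j\le k .
\end{equation}
Let $\mu$ and $f$ be given by Theorem \ref{HK}. We may assume that $E_j\,\Hm^n\res S_\ell$ converges to a finite measure $\tilde\mu_j$ for $1\le j<k$. By \eqref{lower}, $\tilde\mu_j\ge\mu$.

We show by downward induction that $\int_{S_\ell\cap B_R}|E_j-1|\to0$ for all $R$ and $1\le j\le k$. For $j=k$ this is assumed. If it holds for $j+1$, then Lemma \ref{lem:mink} and Theorem \ref{HK} give
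\[
\tilde\mu_j(\R^{n+1})=(n+1)\int f\le\mu(\R^{n+1}).
\]
Hence $\tilde\mu_j=\mu$. Since $|E_j-1|=(E_j-1)+2(1-E_j)^+$, the claim for $j$ follows.

Because $k\ge2$, we can use the identity
\[
|A-I|^2=n^2(E_1-1)^2+n(n-1)\big(2(E_1-1)-(E_2-1)\big)
\]
on tangent spaces. It shows that $\int_{S_\ell\cap B_R}|A-I|\to0$ for all $R$.

Push $\Hm^n\res S_\ell$ forward by $x\mapsto(x-\nu(x),\nu(x))$, and let $\pi$ be a subsequential limit on $\R^{n+1}\times\Sn$. For $\zeta\in C_c^\infty(\R^{n+1})$ and $\psi\in C^\infty(\Sn)$, the field $\zeta(x-\nu)\nabla\psi(\nu)$ is tangent to $S_\ell$ and supported in a fixed ball. Its divergence is $\zeta(x-\nu)\Delta\psi(\nu)+O(|A-I|)$. Since $\Hm^{n-1}(\partial S_\ell)\to0$, we obtain
\[
\int\zeta(y)\Delta\psi(\xi)\,d\pi(y,\xi)=0 .
\]
Harmonic distributions on $\Sn$ are constant, so $\pi=\beta\otimes\varsigma$ for a finite measure $\beta\ge0$. Both conclusions follow on writing $x=y+\xi$ and $\nu=\xi$.
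\end{proof}

From now on $\Omega_\ell$ is as in Theorem \ref{main}. After sufficiently small $C^2$-perturbations we may assume that the boundaries are smooth. The isoperimetric inequality gives $|\Omega|<\infty$, and $\nu\,\Hm^n\res\partial\Omega_\ell\to-D\one_\Omega$ weakly. It is enough to prove the conclusions along a subsequence of any given subsequence.

\subsection{The case $k<n$}
Assume (a). By Theorem \ref{AF}, the integrals $\int_{\partial\Omega_\ell}w_j$ are bounded for $j<k$. If $\lambda=0$, the same theorem shows that the perimeters tend to $0$, contrary to $|\Omega|>0$. Lemma \ref{lem:mink} with $j=k-1$ excludes $\lambda<0$, because $\mu_{k-1}\ge0$. So $\lambda>0$, and we rescale to $\lambda=\binom nk$. Lemma \ref{lem:rigid}, applied to $S_\ell=\partial\Omega_\ell$, gives
\[
\one_\Omega=\beta*\one_B,\qquad\Hm^n\res\partial\Omega_\ell\to\beta*\varsigma .
\]
Lemma \ref{lem:balls} now gives all the assertions.

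Assume (b), and rescale to $\lambda=\binom n2$. Split $\partial\Omega_\ell$ as in Theorem \ref{sign}, and reverse the orientation of $S_\ell^-$. This changes the sign of $H_1$ and preserves $H_2$. Both sequences $S_\ell^\pm$ then satisfy the hypotheses of Lemma \ref{lem:rigid} with $k=2$. If $\beta^\pm$ are the resulting measures, then $\one_\Omega=(\beta^+-\beta^-)*\one_B$, and Lemma \ref{lem:balls} applies again.

\subsection{The case $k=n$}
Here (b) is contained in (c), so we assume (a) or (c). Each component $\Sigma$ of $\partial\Omega_\ell$ bounds a bounded domain $G$. We have $\one_{\Omega_\ell}=\sum\pm\one_G$ almost everywhere, with the sign $+$ when the exterior normals of $G$ and $\Omega_\ell$ agree. This is so for at least one component.

Orient $\Sigma$ by the exterior normal $\nu$ of $G$, and let $K=\pm H_n$ be its Gauss--Kronecker curvature. Let $\widehat G$ be the convex hull of $\overline G$, and put $\Sigma_0=\Sigma\cap\partial\widehat G$. On $\Sigma_0$ we have $A\ge0$. Almost every direction has a unique support point, so the area formula gives
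\begin{equation}\label{gauss}
\nu_\#(K\,\Hm^n\res\Sigma_0)=\varsigma .
\end{equation}
Together with \eqref{hyp}, this shows that the number of components is bounded, that $\lambda>0$, and that $K=H_n$ on every component for large $\ell$. We rescale to $\lambda=1$ and fix a sequence of components, omitting the index $\ell$. Thus $\int_\Sigma|K-1|\to0$.

We claim that the Gauss map of $\Sigma$ has degree at most $1$ for large $\ell$. For $n=2$ this follows from the Gauss--Bonnet theorem. In case (a), Lemma \ref{lem:mac} shows that $A$ is definite outside a set $Z$ with $\Hm^n(Z)\to0$. As $\Hm^n(\nu(Z))\le\int_Z|K|\to0$, there is $e\in\Sn$ with $\pm e\notin\nu(Z)$. All critical points of $x\cdot e$ on $\Sigma$ are then non-degenerate maxima or minima. Since $\Sigma$ is connected and $n\ge2$, Morse theory shows that there is exactly one of each. So $e$ is a regular value of $\nu$ with one preimage, and the claim follows.

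Consequently $\Hm^n(\Sigma)\le\Hm^n(\Sn)+o(1)$. By \eqref{gauss},
\begin{equation}\label{tight}
\Hm^n(\Sigma)\to\Hm^n(\Sn),\qquad\Hm^n(\Sigma\setminus\Sigma_0)\to0 .
\end{equation}
Let $p,q\in\Sigma$ realize the diameter $d$ of $G$. On $\Sigma_0$ we have $(x-q)\cdot\nu\ge((p-q)\cdot\nu)^+$. Hence, by \eqref{gauss} and \eqref{tight},
\[
\frac{(n+1)|G|}d=\int_\Sigma\frac{(x-q)\cdot\nu}d\ge c-o(1).
\]
Since $|G|\le C\min\{1,d^{n+1}\}$, both $d$ and $|G|$ are bounded above and away from zero.

After translations and along a subsequence, $\widehat G$ converges to a convex body $G_\infty$, and $G$ converges in measure to a subset of $G_\infty$ of positive volume. By \eqref{tight} this subset has no perimeter in the interior of $G_\infty$, so it is all of $G_\infty$. Thus $\Hm^n(\partial G_\infty)\le\Hm^n(\Sn)$. On the other hand, surface area measures of convex bodies are weakly continuous, so by \eqref{gauss} that of $G_\infty$ is at least $\varsigma$. It therefore equals $\varsigma$, and $G_\infty$ is a unit ball by Minkowski's uniqueness theorem \cite{Sch14}. By \eqref{tight}, $\Hm^n\res\Sigma$ converges to the area measure of its boundary.

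Undo the translations and discard the components that escape to infinity. We get $\one_\Omega=\beta*\one_B$ with $\beta=\sum\pm\delta_{y_i}$, and Lemma \ref{lem:balls} applies. If $\partial\Omega_\ell$ is connected, the sum has one term. In case (a) all signs are $+$ for large $\ell$, because the mean curvature of $G$ is at least $nK^{1/n}$ on $\Sigma_0$. Hence $\Hm^n\res\partial\Omega_\ell\to\beta*\varsigma=\Hm^n\res\partial^*\Omega$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
We may assume that the limit $\Omega$ has positive volume. Decompose $\partial\Omega_\ell$ into components as above. On $\Sigma_0$ we have $K\le E_k^{n/k}$, the curvatures being those of $G$. So \eqref{gauss} shows that $\lambda>0$ and that the number of components is bounded. Rescale to $\lambda=\binom nk$.

For large $\ell$, the $k$-th mean curvature of each $G$ never vanishes, and $\partial G$ has a point where $A>0$. Therefore $H_1,\dots,H_k>0$ on $\partial G$; see \cite{Ros87}. In particular $G$ and $\Omega_\ell$ have the same $H_k$ there. By case (a), each sequence of domains $G$ subconverges to a null set or to a finite union of unit balls. So $\one_\Omega$ is a finite signed sum of characteristic functions of unit balls, and Lemma \ref{lem:balls} concludes the proof. \qed

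\appendix

\section{A solid torus as a limit}

We verify that \eqref{hyp} alone is not sufficient for $n=4$ and $k=3$, using the classical first integral for rotation hypersurfaces (see \cite{Pal99}).

For $b>0$ and $|t|\le1$, let $r=r(t)$ be the positive root of $r^4-tr=b$. Then $1/r'=4r^2-t/r>0$. Put $t=\cos^3\theta$ and $\varrho=3r'(t)\cos^2\theta$, and define $z$ by $dz/d\theta=\varrho\cos\theta$. The curve $(r,z)$ has normal $(\cos\theta,\sin\theta)$ and radius of curvature $\varrho$. It closes up exactly when $\int_0^{2\pi}tr'(t)\,d\theta=0$.

As $b\to0$, the integrand converges boundedly to $\frac13(t^+)^{1/3}$, so the integral is positive for small $b$. As $b\to\infty$ we have $(1/r')'=(1+o(1))/r$, so $r'$ is decreasing and the integral is negative for large $b$. For some $b$ we thus get a closed convex curve in $\{r>0\}$. Rotating the region it encloses gives a solid torus $\Omega\subseteq\R^4\times\R$.

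For small $\epsilon$, the $\epsilon$-neighbourhood of $\Omega$ has smooth boundary. With $r_\epsilon=r+\epsilon\cos\theta$, its principal curvatures are $1/(\varrho+\epsilon)$ and, three times, $\cos\theta/r_\epsilon$. The density of $(H_3-4)\,d\Hm^4$ on $[0,2\pi]\times\mathbb S^3$ is
\[
(\varrho+\epsilon)(\cos^3\theta-4r_\epsilon^3)+3r_\epsilon\cos^2\theta .
\]
This vanishes at $\epsilon=0$, and hence is $O(\epsilon)$. So these neighbourhoods satisfy \eqref{hyp} with $\lambda=4$, and they converge to $\Omega$.

\end{document}
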